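\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,esint}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\en}{\mathcal{E}_\gamma}
\newcommand{\per}{\mathcal{P}}
\newcommand{\Pa}{\mathcal{P}_{\mathbf a}}
\newcommand{\Pl}{\mathcal{P}_{\ell}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\a}{\mathbf{a}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\title[Droplets and infinite fragmentation]{Droplets and infinite fragmentation in a nonlocal isoperimetric problem with density perimeter}
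\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the liquid drop energy with perimeter density $|x|^p$ when the strength $\gamma$ of the Riesz repulsion is large, a regime left open by Alama, Bronsard, Topaloglu and Zuniga. In every dimension and for all exponents we identify the limiting distribution of mass of the minimizers. For the Coulomb interaction in $\R^3$ we describe the individual components. Outside a microscopic core, every component is a nearly round droplet of explicit volume. The droplets are separated and equidistributed at the scale of their mean spacing, and they are locally arranged as a Jellium ground state. For large $\gamma$, a minimizer has infinitely many components if and only if $p\ge3$. In that case there is no core, and the droplets accumulate at the origin according to an explicit counting law.
\end{abstract}

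\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the minimization problem
\begin{equation}\label{eq:nlip}
e(\gamma):=\inf\big\{\en(\Om)\colon|\Om|=1\big\},\qquad
\en(\Om):=\int_{\pt^*\Om}\a(x)\dd\mathcal H^{d-1}+\gamma\int_\Om\int_\Om\frac{\dd x\dd y}{|x-y|^\alpha},
\end{equation}
where $d\ge2$, $\alpha\in(0,d)$, and $\a(x)=|x|^p$ with $p>0$. Competitors are sets of locally finite perimeter in $\R^d\setminus\{0\}$.

With $\a\equiv1$ this is Gamow's liquid drop model \cite{Ga,CMT}. For the Coulomb kernel in $\R^3$, it was shown in \cite{KM,LO} that minimizers do not exist when $\gamma$ is large. Chodosh and Gianocca \cite{CG} recently proved that they exist exactly up to the fission threshold and are always balls. See \cite{LW} for a planar counterpart.

The weighted problem \eqref{eq:nlip} was introduced by Alama, Bronsard, Topaloglu and Zuniga \cite{ABTZ}. They proved that a minimizer exists for every $\gamma$, and that it is the centered ball when $\gamma$ is small. They also observed that the problem is scale invariant at the exponent $p_*:=d-\alpha+1$. For large $\gamma$ they predicted that minimizers break into pieces, and they left open the shape and the location of these pieces. We answer this question at the macroscopic level for all $d,\alpha,p$, and component by component in the physical case.

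Let $\kappa:=d-\alpha$, and write $\D(\mu):=\frac12\iint|x-y|^{-\alpha}\dd\mu\dd\mu$ and $\D(E):=\D(\chi_E\dd x)$. The least energy per unit volume in Gamow's model is
\[
e_*:=\inf_{0<|E|<\infty}\frac{\per(E)+\D(E)}{|E|}.
\]
If the weight in $\en/(2\gamma)$ is frozen at a point $x$, the natural size of a drop and its energy per unit volume are
\[
\ell(x):=\Big(\frac{|x|^p}{2\gamma}\Big)^{1/p_*}\qquad\text{and}\qquad Q(x):=e_*\,\ell(x)^\kappa .
\]
The function $Q$ is homogeneous of degree $\beta:=p\kappa/p_*$. Our first result says that it acts on the minimizers as an external field.

\begin{theorem}[Distribution of mass]\label{thm:macro}
Let $\mu_*$ be the unique minimizer, among probability measures on $\R^d$, of
\[
J(\mu):=e_*\int|x|^\beta\dd\mu+\D(\mu),
\]
and let $L:=(2\gamma)^{\kappa/(p_*(\alpha+\beta))}$. As $\gamma\to\infty$ we have $e(\gamma)=2\gamma L^{-\alpha}(J(\mu_*)+o(1))$. For any minimizers $\Om_\gamma$ of \eqref{eq:nlip}, the measures $L^d\chi_{\Om_\gamma}(Lx)\dd x$ converge narrowly to $\mu_*$.
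\end{theorem}

The remaining results concern the case $d=3$, $\alpha=1$, in which $p_*=3$ and $\beta=2p/3$. We use the following theorem of Chodosh and Gianocca \cite[Theorem 1.1 and Corollary 1.2]{CG}.

\medskip
\noindent\textbf{(CG)} \emph{Balls are the unique minimizers of $\per+\D$ among sets of given volume $V\le V_*:=5(2-2^{2/3})/(2^{2/3}-1)\approx3.51$. Moreover $e_*=3(9\pi/5)^{1/3}$, and this infimum is attained exactly by the balls of volume $5/2$.}
\medskip

Define
\begin{equation}\label{eq:scales}
\delta(x):=\frac{\ell(x)}{|x|},\qquad s(x):=\delta(x)^{1/3}|x|,\qquad \phi:=\frac{\Delta Q}{4\pi}=\frac{\beta(\beta+1)e_*}{4\pi}\,\delta^2 .
\end{equation}
Let $R$ be the radius for which $\int_{B_R}\phi=1$, that is, $\beta RQ(R)=1$. Then $R$ is a constant multiple of $L=(2\gamma)^{2/(2p+3)}$, and $\phi\chi_{B_R}$ is the dilate of $\mu_*$ by the factor $L$. One should think of $\phi$ as the local volume fraction and of $s$ as the local spacing between droplets. Finally, set
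\[
r_c:=(2\gamma)^{-1/(3-p)}\quad\text{if }p<3,\qquad r_c:=0\quad\text{if }p\ge3 .
\]
For large $\gamma$ we have $\delta\ll1$, hence $\ell\ll s\ll|x|$, throughout the region $r_c\ll|x|\lesssim R$.

Away from the origin a minimizer coincides a.e.\ with an open set with $C^2$ boundary (see Section~\ref{sec:shape}). By its \emph{components} we mean those of this open subset of $\R^3\setminus\{0\}$.

\begin{theorem}[Shape and location of the components]\label{thm:structure}
Let $d=3$, $\alpha=1$ and $p>0$. There are $\gamma_0$ and $C$, depending only on $p$, such that the following holds for $\gamma\ge\gamma_0$. Any minimizer $\Om$ is the disjoint union of a core $\Om^0\subset B_{Cr_c}$, which is empty if $p\ge3$, and of components $\Om^1,\Om^2,\dots$, called droplets, with barycenters $x_1,x_2,\dots$, such that:
\begin{enumerate}[label=\upshape(\roman*)]
\item Every droplet is uniformly convex, and
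\[
\bigg|\frac{|\Om^i|}{\ell(x_i)^3}-\frac52\bigg|\le C\delta(x_i)^{1/3},\qquad
\frac{\per(\Om^i)^3}{36\pi|\Om^i|^2}\le1+C\delta(x_i)^{2/3}.
\]
\item We have $|x_i-x_j|\ge s(x_i)/C$ for $j\ne i$, and $|x_i|\le R+Cs(R)$. Every point $x$ with $Cr_c<|x|\le R$ lies within distance $Cs(x)$ of some $x_i$.
\item If $Cr_c<|x|\le2R$ and $s(x)\le r\le|x|/4$, then
\[
\bigg||\Om\cap B_r(x)|-\int_{B_r(x)\cap B_R}\phi\,\bigg|\le C\phi(x)s(x)r^2 .
\]
\end{enumerate}
\end{theorem}

There are no exceptional droplets in this statement, and every error is measured at the local scale. This uniformity reveals a transition at the exponent $p_*=3$.

\begin{theorem}[Number of components]\label{thm:number}
Let $d=3$, $\alpha=1$, and $c_p:=\frac25\beta(\beta+1)e_*$.
\begin{enumerate}[label=\upshape(\roman*)]
\item If $p<3$, then for every $\gamma>0$ every minimizer has finitely many components. As $\gamma\to\infty$, the number of droplets is
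\[
\frac{3c_p\sqrt{\beta e_*}}{3-p}\,R^{3/2}\big(1+O(R^{-1/2})\big).
\]
\item If $p\ge3$ and $\gamma\ge\gamma_0$, then every minimizer has infinitely many components. The number $N(t):=\#\{i\colon|x_i|\ge t\}$ satisfies
\begin{align*}
N(t)&=c_3(2\gamma)^{1/3}\big(1+O(\gamma^{-1/9})\big)\log(R/t)&&\text{for $t\le R/2$, if }p=3,\\
N(t)&=\frac{3c_p}{p-3}(2\gamma)^{1/3}\,t^{1-p/3}\,(1+o(1))&&\text{as $t\to0$, if }p>3.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{remark}[Dependence on the mass]
For $p\ne3$, minimizing $\mathcal E_1$ at volume $m$ is equivalent to \eqref{eq:nlip} with $\gamma=m^{(3-p)/3}$. Thus for $p>3$ the minimizers of large mass are balls by \cite{ABTZ}, while all minimizers of small mass have infinitely many components.
\end{remark}

It remains to describe how neighboring droplets are arranged. We use a grand-canonical notion of equilibrium for point charges in a uniform background, in the spirit of \cite{Le}. Let $X\subset\R^3$ be locally finite, with counting measure $\mathfrak n_X$. We call $X$ a \emph{Jellium ground state} if there is a function $W$ with the following two properties. First, $-\Delta W=4\pi(\mathfrak n_X-1)$ and $W-1/\dist(\cdot,X)$ is bounded. Second, every finite $Y\subset X$ minimizes
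\[
H_Y(Z):=\sum_{z\in Z}W_Y(z)+\sum_{\{z,z'\}\subset Z}\frac1{|z-z'|},\qquad W_Y:=W-\sum_{y\in Y}\frac1{|\cdot-y|},
\]
among all finite sets $Z$ disjoint from $X\setminus Y$.

\begin{theorem}[Microscopic arrangement]\label{thm:jellium}
Let $d=3$, $\alpha=1$. Consider minimizers for $\gamma_n\ge\gamma_0$ and points $y_n\ne0$ with $\delta(y_n)\to0$ and $(R-|y_n|)/s(y_n)\to+\infty$. Let $\sigma_n:=\big(5\ell(y_n)^3/(2\phi(y_n))\big)^{1/3}$. Then a subsequence of the configurations $\{(x_i-y_n)/\sigma_n\}_i$ converges locally to a Jellium ground state.
\end{theorem}

For $p>3$ one may keep $\gamma$ fixed and let $y_n\to0$, so Jellium ground states appear as blow-ups of a single minimizer.

The closest earlier results on many-droplet minimizers concern a constant surface tension and a neutralizing background. In three dimensions, Choksi and Peletier \cite{CP} treated a bounded number of droplets, and a confining term was added in \cite{ABCT}. Kn\"upfer, Muratov and Novaga \cite{KMN} allowed the number of droplets to diverge, and showed that most of them approach optimal drops. The thermodynamic limit was studied in \cite{EFK} and by Frank, Lewin and Seiringer \cite{FLS}, who identified the Jellium energy as the second term of the low density expansion. For a screened planar model see \cite{Mu,GMS}. The proof of Theorem~\ref{thm:macro} uses the splitting into short and long range interactions that is familiar from these works.

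An expansion of the total energy cannot prove Theorem~\ref{thm:number}(ii), because the droplets near the origin carry an arbitrarily small part of the energy. We work instead with pointwise bounds on the Coulomb potential $v$ of the minimizer. If $\lambda$ is the Lagrange multiplier, we show that, up to errors that are small compared with $Q$, one has $v+Q\ge\lambda$ everywhere, with equality just outside each droplet. Since $Q(0)=0$ and $v$ is harmonic between the droplets, the maximum principle then leaves no room for a gap around the origin when $p\ge3$.

The use of the maximum principle to separate charges is an unpublished idea of Lieb; see \cite{RS,Le}. For point charges, equidistribution at the microscopic scale was established in \cite{RS,PR}. Here it is not known in advance that there are charges, that is, small isolated components, and the length scales degenerate at the origin.

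\begin{remark}[Scope]
We do not describe the shape of the core when $p<3$. Its volume is at most a constant times that of one adjacent droplet. We do not prove that Jellium ground states are periodic, which is a form of Wigner's crystallization conjecture. For general $d$ and $\alpha$ we prove only Theorem~\ref{thm:macro}. When $\alpha>2$ it is not even known that the minimizers of Gamow's model have bounded volume; see \cite{MPR}.
\end{remark}

\subsection*{Structure of the paper}
Theorem~\ref{thm:macro} is proved in Section~\ref{sec:macro}. In Section~\ref{sec:shape} we bound the potential and show that the components are nearly round. Section~\ref{sec:location} contains the proofs of Theorems~\ref{thm:structure} and~\ref{thm:jellium}, and Section~\ref{sec:number} that of Theorem~\ref{thm:number}.

\subsection*{Notation}
We write $\per$ for the Euclidean perimeter, $\Pa$ for the perimeter with density $\a$, and $B_r:=B_r(0)$. Radial functions are also regarded as functions of the radius. Unless we say otherwise, the positive constants $c,C$ depend only on $d,\alpha,p$, and $f\asymp g$ means $cg\le f\le Cg$. In $\R^3$ we set $v_A:=\chi_A*|\cdot|^{-1}$. Then $-\Delta v_A=4\pi\chi_A$, $v_A\le C|A|^{2/3}$ and $\D(A)\le C|A|^{5/3}$. By Harnack's inequality we mean the estimate
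\[
\sup_{B_r(x)}f\le C\Big(\inf_{B_r(x)}f+r^2\|\Delta f\|_{L^\infty(B_{2r}(x))}\Big)\qquad\text{for }f\ge0\text{ in }B_{2r}(x).
\]

\section{Distribution of mass}\label{sec:macro}

We first note that $e_*>0$. Indeed, let $q$ be a cube of the unit grid. If $|E\cap q|\le1/2$, the relative isoperimetric inequality gives $\per(E,q)\ge c|E\cap q|$. Otherwise $\D(E\cap q)\ge c|E\cap q|$. Now sum over $q$. By scaling,
\begin{equation}\label{eq:frozen}
\sigma^{p_*}\per(E)+\D(E)\ge e_*\sigma^\kappa|E|\qquad\text{for all }\sigma>0 .
\end{equation}
The functional $J$ is lower semicontinuous and has tight sublevel sets. It is strictly convex on its domain because the Riesz kernel is positive definite \cite{La}. Hence $\mu_*$ is well defined.

\begin{proof}[Proof of Theorem~\ref{thm:macro}]
Put $\e:=L^{-d/\kappa}$. To a set $\Om$ we associate $E:=\Om/L$ and $\mu_E:=\e^{-\kappa}\chi_E\dd x$. The choice of $L$ gives
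\[
\frac{\en(\Om)}{2\gamma L^{-\alpha}}=F_\e(E):=\e^{1-\kappa}\Pa(E)+\D(\mu_E),
\]
and the constraint says that $\mu_E$ is a probability measure.

\emph{Lower bound.} Let $\e\to0$ along a sequence, and let $E=E_\e$ be admissible with $F_\e(E)$ bounded. Fix $M,k,h>0$ and put $\a_M:=\min\{\a,M\}$ and $K_h(z):=\min\{|z|^{-\alpha},h^{-\alpha}\}$. Partition $\R^d$ into cubes $q$ of side $k\e$, and let $a_q:=\inf_q\a_M$. By averaging over translations of the grid, we can arrange that
\[
\sum_{a_q>0}a_q\per(E\cap q)\le\Pa(E)+\frac{2dM}{k\e}|E| .
\]
For $|z|\le\sqrt dk\e$ we have $|z|^{-\alpha}-K_h(z)\ge(1-o(1))|z|^{-\alpha}$. Applying \eqref{eq:frozen} in each cube, with $\sigma=\e a_q^{1/p_*}$, we get
\[
F_\e(E)\ge(1-o(1))\,e_*\sum_qa_q^{\kappa/p_*}\mu_E(q)+\frac12\iint K_h(x-y)\dd\mu_E\dd\mu_E-\frac{2dM}k .
\]
Since $\a_M$ is uniformly continuous and $k$ is arbitrary, it follows that
\[
F_\e(E)\ge e_*\int\a_M^{\kappa/p_*}\dd\mu_E+\frac12\iint K_h(x-y)\dd\mu_E\dd\mu_E-o(1).
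\]
In particular $\limsup\mu_E(\{\a\ge M\})=O(M^{-\kappa/p_*})$, so the measures are tight. If they converge to $\mu$, we pass to the limit and then let $M\to\infty$ and $h\to0$. This gives $\liminf F_\e(E)\ge J(\mu)$.

\emph{Upper bound.} Let $\mu$ be a probability measure with constant density $\rho_j>0$ on each of finitely many disjoint cubes $q_j$, and zero density elsewhere. Given $\tau>0$, choose a bounded set $G$ with $\per(G)+\D(G)\le(e_*+\tau)|G|$. Put $a_j:=\sup_{q_j}\a$ and $\sigma_j:=\e a_j^{1/p_*}$. Tile space by cubes of side $h_j$, where $\rho_jh_j^d=\e^{-\kappa}|\sigma_jG|$. Then $h_j$ is of order $\e^{\alpha/d}\gg\e$. Let $E$ consist of one translate of $\sigma_jG$ at the center of each tile contained in $q_j$, for all $j$.

The measures $\mu_E$ converge narrowly to $\mu$. The perimeter and the self-interactions of the copies contribute at most $(e_*+\tau)\sum_ja_j^{\kappa/p_*}\mu(q_j)$ to $F_\e(E)$. Each copy has $\mu_E$-measure $O(\e^\alpha)$, and different copies are at distance at least of order $\e^{\alpha/d}$. Therefore pairs of different copies at distance less than $h$ contribute $O(h^\kappa)$, uniformly in $\e$, and the total interaction between different copies converges to $\D(\mu)$. A dilation by a factor $1+o(1)$ restores the volume.

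Subdividing the cubes and letting $\tau\to0$, we obtain $\limsup\min F_\e\le J(\mu)$. By truncation and mollification, $J(\mu_*)$ is the infimum of $J$ over such measures $\mu$. The theorem follows from the two bounds and the uniqueness of $\mu_*$.
\end{proof}

\section{Shape of the components}\label{sec:shape}

From now on $d=3$, $\alpha=1$, and $\Om$ is a minimizer, which exists by \cite[Theorem 1.1]{ABTZ}. We write
\[
\G(F):=\frac{\en(F)}{2\gamma}=\Pl(F)+\D(F),\qquad\Pl(F):=\int_{\pt^*F}\ell^3\dd\mathcal H^2,
\]
and
\[
\lambda:=\frac{(p+2)\Pl(\Om)+5\D(\Om)}3,\qquad v:=v_\Om,\qquad u:=v-\lambda,\qquad w:=u+Q .
\]
Note that $\lambda\asymp\G(\Om)$, and that $u$ is bounded and of class $C^{1,\theta}$ for every $\theta<1$. We begin by removing the volume constraint, at the price of a quadratic error.

\begin{lemma}\label{lem:relax}
Let $F$ be a set, $A:=F\triangle\Om$ and $g:=\chi_F-\chi_\Om$. If $|A|\le1/2$, then
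\begin{equation}\label{eq:relax}
\Pl(F)-\Pl(\Om)+\int gu+\D(g)\ge-C|A|\big(\lambda|A|+|\D(F)-\D(\Om)|\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $z:=|F|-1$. The left side equals $\G(F)-\G(\Om)-\lambda z$. Comparing $\Om$ with $(1+z)^{-1/3}F$ gives
\[
\G(F)\ge(1+z)^{(p+2)/3}\G(\Om)+\big(1-(1+z)^{(p-3)/3}\big)\D(F).
\]
Now expand in $z$, and use $\frac{p+2}3\G(\Om)+\frac{3-p}3\D(\Om)=\lambda$.
\end{proof}

We have $\D(F)-\D(\Om)=\int gv+\D(g)$ and $|\D(g)|\le\D(A)$. So the right side of \eqref{eq:relax} is at least $-C_K\lambda|A|^2$ whenever $v\le K\lambda$ on $A$ and $|A|^{2/3}\le K\lambda$. If $A\subset\Om$, then $\D(A)\le\D(\Om)-\D(\Om\setminus A)\le\int_Av$, and \eqref{eq:relax} yields
\begin{equation}\label{eq:remove}
\Pl(\Om)-\Pl(\Om\setminus A)+(1-C|A|)\int_Au\le\D(A)+C\lambda|A|^2 .
\end{equation}

We recall the regularity theory of \cite{Ta}; see also \cite{Ma}. Suppose that $E\subset\R^3$ satisfies $\per(E,B_r(x))\le\per(F,B_r(x))+\omega r^3$ whenever $E\triangle F\Subset B_r(x)$, for all small balls in an open set. Then the boundary of $E$ is a $C^{1,\theta}$ surface in that open set, for $\theta<1/2$. If a sequence of such sets with uniform constants converges in $L^1_{\rm loc}$, the boundaries converge locally in $C^{1,\theta}$.

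By \eqref{eq:relax}, and since $\ell^3$ is smooth and positive away from the origin, this theory applies to $\Om$ locally in $\R^3\setminus\{0\}$. Moreover \eqref{eq:relax} gives the Euler--Lagrange equation
\begin{equation}\label{eq:EL}
\ell^3H+\pt_\nu(\ell^3)+u=0\qquad\text{on }\pt\Om\setminus\{0\},
\end{equation}
where $H$ is the sum of the principal curvatures. By Schauder theory the boundary is $C^{2,\theta}$. We identify $\Om$ with the resulting open subset of $\R^3\setminus\{0\}$. Only finitely many of its components meet a given compact subset of $\R^3\setminus\{0\}$, and the closures of two components can meet only at the origin.

\begin{lemma}\label{lem:confine}
The set $\Om$ is bounded. There are $C_0\ge2$ and $\gamma_1$ such that, for $\gamma\ge\gamma_1$, we have $\lambda\asymp1/R$, $Q(C_0R)\ge3\lambda$ and $\Om\subset B_{C_0R}$.
\end{lemma}

\begin{proof}
Let $A:=\Om\setminus B_r$ and $m(r):=|A|$. Choose $r_0$ so that $m(r_0)$ is below a small constant and $Q(r_0)\ge3\lambda$. For a.e.\ $r\ge r_0$, \eqref{eq:relax} with $F=\Om\cap B_r$ gives
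\[
\Pl(A)+\tfrac12\D(A)\le2\ell(r)^3|m'(r)|+\tfrac32\lambda m(r).
\]
By \eqref{eq:frozen}, $\Pl(A)+\D(A)\ge Q(r)m(r)\ge3\lambda m(r)$. Hence $\per(A)\le4|m'|$, and so $m^{2/3}\le C|m'|$ by the isoperimetric inequality. Thus $m(r_0+C)=0$. For large $\gamma$, Theorem~\ref{thm:macro} shows that $\lambda\asymp1/R\asymp Q(R)$, and that $r_0$ can be taken to be a fixed multiple of $R$.
\end{proof}

In particular, for $\gamma\ge\gamma_1$,
\begin{equation}\label{eq:small}
\ell^2\le C\lambda\quad\text{and}\quad\lambda\ell+\ell^3\le C\delta\qquad\text{in }B_{4C_0R}\setminus\{0\}.
\end{equation}
Also $\delta(R)\asymp R^{-3/2}$. If $p\ge3$ the function $\delta$ is nondecreasing in $|x|$, and if $p<3$ it equals $(r_c/|x|)^{1-p/3}$.

The next lemma is the basic estimate. It would follow by inserting an optimal ball at $x$, if there were room for one. We show that there is room at the point where the estimate fails the most.

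\begin{lemma}\label{lem:lower}
After increasing $\gamma_1$, there is $K_0$ such that, for $\gamma\ge\gamma_1$,
\begin{equation}\label{eq:lower}
w(x)\ge-C\delta(x)\ell(x)^2\qquad\text{for }|x|>K_0r_c .
\end{equation}
If $p<3$, then also $u\ge-C_Kr_c^2$ in $B_{Kr_c}$ for every $K$.
\end{lemma}

\begin{proof}
Let $\rho_0:=K_0r_c$ if $p<3$, and let $\rho_0\in(0,1)$ be arbitrary if $p\ge3$. For a constant $M\ge1$ to be chosen, define
\[
\rho(x):=(|x|^2+\rho_0^2)^{1/2},\qquad b:=Q(\rho)+M\delta(\rho)\ell(\rho)^2,\qquad h:=u+b .
\]
We claim that $h\ge0$. Otherwise $h$, which tends to $+\infty$ at infinity, has a negative minimum at some $x_0$. Then $Q(\rho(x_0))<\lambda$, so $\rho_0\le\rho(x_0)\le C_0R$. Write $\ell,\delta$ for the values at the radius $\rho(x_0)$. By taking $K_0$ and $\gamma_1$ large, depending on $M$, we make $M\delta$ as small as we wish. At points $y\in B_{2\ell}(x_0)$ we then have
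\[
\Delta b\le C\delta^2,\qquad b\ge(e_*+M\delta-C\delta)\ell^2,\qquad\ell(y)^3\le(1+C\delta)\ell^3,
\]
with $C$ independent of $M$. For $r\le2\ell$, Green's formula gives
\[
0\le\fint_{\pt B_r(x_0)}h-h(x_0)\le C\delta^2r^2-\int_{\Om\cap B_r(x_0)}\Big(\frac1{|y-x_0|}-\frac1r\Big)\dd y .
\]
Let $B\subset B_\ell(x_0)$ be the ball of volume $\frac52\ell^3$ centered at $x_0$. Taking $r=2\ell$, and then integrating in $r$, we find
\[
|\Om\cap B|\le C\delta^2\ell^3,\qquad\int_B(h-h(x_0))\le C\delta^2\ell^5 .
\]
Let $A:=B\setminus\Om$. Since $h\ge h(x_0)$ and $h(x_0)<0$, we have $\int_Ah\le C\delta^2\ell^5$. Therefore
\[
\int_Au\le-\tfrac52e_*\ell^5-(2M-C)\delta\ell^5 .
\]

We now use $F:=\Om\cup B$ in \eqref{eq:relax}. By (CG),
\[
\Pl(F)-\Pl(\Om)+\D(A)\le\Pl(B)+\D(B)\le\tfrac52e_*\ell^5+C\delta\ell^5 .
\]
So the left side of \eqref{eq:relax} is at most $-(2M-C)\delta\ell^5$. On the other hand, $0\le\D(F)-\D(\Om)=\lambda|A|+\int_Au+\D(A)\le C\lambda\ell^3$. By \eqref{eq:small}, the right side is at least $-C\lambda\ell^6\ge-C\delta\ell^5$. This is a contradiction if $M$ is large, and the claim follows.

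For $p\ge3$ we obtain \eqref{eq:lower} by letting $\rho_0\to0$. For $p<3$ and $|x|>\rho_0$ we use $Q(\rho)\le(1+C\rho_0^2/|x|^2)Q(x)$ and $\rho_0^2/|x|^2\le K_0^2\delta(x)$. The last assertion follows directly from $u\ge-b$.
\end{proof}

The following density estimates hold for every $\gamma>0$.

\begin{lemma}\label{lem:density}
There is $M_0$ with the following property. Let $x\ne0$, let $0<r\le\min\{\ell(x),|x|/2,1/\lambda,1/M_0\}$, and put $\sigma:=\ell(x)^3/r$.
\begin{enumerate}[label=\upshape(\alph*)]
\item If $x\in\overline\Om$, then $\inf_{B_r(x)}u\le M_0\sigma$. If $x\notin\Om$, then $\sup_{B_r(x)}u\ge-M_0\sigma$.
\item If $x$ lies in the closure of a component $A_0$, and $u\ge-K\sigma$ in $B_r(x)$, then $|A_0\cap B_r(x)|\ge c_Kr^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in\overline{A_0}$. For $0<t\le r$, put $A:=A_0\cap B_t(x)$ and $m(t):=|A|>0$. We have $\ell\asymp\ell(x)$ in $B_r(x)$, and $\D(A)+\lambda m^2\le Cr^2m\le C\sigma m$. Hence \eqref{eq:remove} and the isoperimetric inequality give, for a.e.\ $t$,
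\[
c\,m^{2/3}+\frac{1-Cm}{\sigma r}\int_Au\le Cm'+C\frac mr .
\]
Set $y:=m^{1/3}$. If $u\ge-K\sigma$, then $y'\ge c-C(K+1)y/r$, which gives (b). If $u\ge M\sigma$ with $M$ large, then $y'\ge c+cMy/r$. So $y(r)\ge r(e^{cM}-1)/M$, which is incompatible with $y(r)\le Cr$ for large $M$. This proves the first part of (a).

For the second part, suppose that $u\le-M\sigma$ in $B_r(x)$. Use \eqref{eq:relax} with $F=\Om\cup B_t(x)$ and $A=B_t(x)\setminus\Om$. Since $v\le\lambda$ on $A$, the function $y=|A|^{1/3}>0$ again satisfies $y'\ge c+cMy/r$, and we conclude in the same way.
\end{proof}

Let $\gamma\ge\gamma_1$, and let $x\in\overline\Om\setminus\{0\}$ be a point where $\delta(x)$ is below a small constant. By \eqref{eq:small} we may take $r=\ell(x)$ in Lemma~\ref{lem:density}. Together with \eqref{eq:lower} and Harnack's inequality, this gives
\begin{equation}\label{eq:apriori}
|\Om\cap B_{\ell(x)}(x)|\ge c\,\ell(x)^3,\qquad|u|\le C_K\ell(x)^2\ \text{ in }B_{K\ell(x)}(x),
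\end{equation}
for every $K\ge1$ with $K\delta(x)\le1/4$.

\begin{proposition}\label{prop:blowup}
Let $\Om_n$ be minimizers for $\gamma_n\ge\gamma_1$, and let $z_n\in\overline{\Om_n}\setminus\{0\}$ satisfy $\delta_n:=\delta(z_n)\to0$. Put $\ell_n:=\ell(z_n)$. Then a subsequence of $E_n:=(\Om_n-z_n)/\ell_n$ converges in $L^1_{\rm loc}$ to a ball of volume $5/2$, and the boundaries converge locally in $C^2$.
\end{proposition}

\begin{proof}
The rescaled weights $a_n(y):=|z_n+\ell_ny|^p/|z_n|^p$ converge locally smoothly to $1$. The functions $u_n(y):=u(z_n+\ell_ny)/\ell_n^2$ solve $-\Delta u_n=4\pi\chi_{E_n}$, and they are locally bounded by \eqref{eq:apriori}. By \eqref{eq:relax} and \eqref{eq:small}, if $A=F\triangle E_n\Subset B_K$ and $g=\chi_F-\chi_{E_n}$, then for large $n$
\begin{equation}\label{eq:rescaled}
\int_{\pt E_n\cap B_K}a_n\le\int_{\pt^*F\cap B_K}a_n+\int gu_n+\D(g)+C_K\delta_n|A|^2 .
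\end{equation}
So the sets $E_n$ are, locally uniformly, almost minimizers of the perimeter. Along a subsequence, $E_n\to E$ in $L^1_{\rm loc}$ and $u_n\to u_\infty$ in $C^1_{\rm loc}$. The boundaries converge locally in $C^{1,\theta}$, and then in $C^2$ by \eqref{eq:EL} and Schauder estimates.

By \eqref{eq:lower}, the superharmonic function $u_\infty+e_*$ is nonnegative. The Riesz decomposition \cite{La} and Liouville's theorem give
\[
u_\infty+e_*=v_E+c_0\qquad\text{for a constant }c_0\ge0 .
\]
In particular $\int_E|y|^{-1}\dd y<\infty$, and so $\liminf_{t\to\infty}|E\cap(B_{t+3}\setminus B_{t-3})|=0$. The constant in the density bound of \eqref{eq:apriori} is uniform. Hence there is $t>3$ such that $\overline{E_n}\cap\pt B_t=\emptyset$ for large $n$, and $A:=E\cap B_t$ has positive volume.

Taking $F=E_n\setminus B_t$ in \eqref{eq:rescaled} and letting $n\to\infty$, we get $\per(A)+\int_Au_\infty-\D(A)\le0$. This reads
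\[
\big[\per(A)+\D(A)-e_*|A|\big]+c_0|A|+\int_Av_{E\setminus A}\le0 .
\]
All three terms are nonnegative, so they vanish. Thus $E=A$, and $A$ is a ball of volume $5/2$ by (CG).
\end{proof}

\section{Location of the droplets}\label{sec:location}

Let $\delta_0>0$ be small. It will be fixed in the proof of Lemma~\ref{lem:compare}, and the constants that appear before that point do not depend on it. Choose $K_1\ge4K_0$ and $\gamma_0\ge\gamma_1$ so that, with $r_1:=K_1r_c$ and $\gamma\ge\gamma_0$,
\[
\delta(x)\le\delta_0\qquad\text{for }r_1/4<|x|\le4C_0R .
\]
We will increase $\gamma_0$ finitely many times without further mention.

Proposition~\ref{prop:blowup} shows that, if $\delta_0$ is small, every component meeting $\{|x|>r_1/2\}$ is uniformly convex. If $y$ is its barycenter, then it is contained in $B_{\ell(y)}(y)$, its volume lies between $2\ell(y)^3$ and $3\ell(y)^3$, and no other component meets $B_{10\ell(y)}(y)$.

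The \emph{droplets} $\Om^i$ are the components that meet $\{|x|>r_1\}$. The \emph{core} $\Om^0\subset B_{r_1}$ is the union of the others. The natural size of the fluctuations of $w$ is
\[
\eta:=\frac{\ell^3}s=\delta^{2/3}\ell^2\asymp\phi s^2 .
\]
A subscript $i$ on $\ell,\delta,s,\eta$ denotes the value at $x_i$.

\begin{lemma}\label{lem:separate}
There is $c_1>0$ such that every droplet has the following properties.
\begin{enumerate}[label=\upshape(\alph*)]
\item $X_i:=\ell_i^3\per(\Om^i)+\D(\Om^i)-e_*\ell_i^2|\Om^i|\le C\delta_i^{2/3}\ell_i^5$.
\item No other component meets $B_{2c_1s_i}(x_i)$.
\item $|w-v_{\Om^i}|\le C\eta_i$ in $B^i:=B_{c_1s_i}(x_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $A:=\Om^i$ and $w_i:=w-v_A$. Note that $X_i\ge0$ by \eqref{eq:frozen}. On $\overline A$, the functions $\ell^3$ and $Q$ differ from their values at $x_i$ by a factor $1+O(\delta_i)$. So \eqref{eq:remove}, \eqref{eq:small} and \eqref{eq:apriori} give
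\begin{equation}\label{eq:drop}
X_i+\int_Aw_i\le C\delta_i\ell_i^5 .
\end{equation}
On the boundary of $U:=B_{s_i}(x_i)$ we have $w_i\ge-C\eta_i$, by \eqref{eq:lower} and the bound $v_A\le C\ell_i^3/s_i$. In $U$ we have $\Delta w_i=4\pi(\phi-\chi_{\Om\setminus A})$. Let $G$ be the Green function of $-\Delta/(4\pi)$ in $U$. Since $\phi s^2\asymp\eta$,
\begin{equation}\label{eq:green}
w_i(x)\ge-C\eta_i+\int_{U\cap\Om\setminus A}G(x,y)\dd y\qquad\text{for }x\in U .
\end{equation}
Dropping the last term and using \eqref{eq:drop} proves (a).

Suppose that another component meets $B_t(x_i)$, where $t\le s_i/16$. Then it is contained in $B_{2t}(x_i)$ and has volume at least $\ell_i^3$. Since $G(x,y)\ge1/(2|x-y|)$ for $x,y\in B_{s_i/8}(x_i)$, the last term of \eqref{eq:green} is at least $c\ell_i^3/t$ on $A$. Now \eqref{eq:drop} gives $\ell_i^3/t\le C\eta_i$, that is, $t\ge cs_i$. This proves (b).

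Finally, in $B_{2c_1s_i}(x_i)$ we have $w_i\ge-C\eta_i$ and $\Delta w_i=4\pi\phi$. For small $\delta_0$ we have $2\ell_i\le c_1s_i$, so $A\subset B^i$. Also $\inf_Aw_i\le C\eta_i$ by \eqref{eq:drop}. Harnack's inequality yields (c).
\end{proof}

The balls $B^i$ are disjoint, and $w\le C\eta$ on their boundaries. We now compare $v$ with the potential of a continuous distribution of charge. Define $T$ by $(\beta+1)Q(T)=\lambda$. Then $T\asymp R$ and $T\le C_0R$. The Coulomb potential of $\phi\chi_{B_T}$ is
\[
\bar v(x)=\lambda-Q(x)\quad\text{for }|x|\le T,\qquad\bar v(x)=\frac{\beta TQ(T)}{|x|}\quad\text{for }|x|\ge T .
\]
The function $\zeta:=\bar v+Q-\lambda$ vanishes in $B_T$, and $\Delta\zeta=4\pi\phi$ outside $B_T$. Hence $\zeta\ge0$, and
\begin{equation}\label{eq:zeta}
\zeta(x)\ge c\,\phi(R)(|x|-T)^2\qquad\text{for }T\le|x|\le4C_0R .
\end{equation}
Note that $v-\bar v=w-\zeta\le w$.

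\begin{lemma}\label{lem:compare}
If $\delta_0$ is small enough, then $|T-R|\le Cs(R)$, and
\begin{equation}\label{eq:compare}
-C\eta\le v-\bar v\le C\eta+\sum_{i\ge1}\chi_{B^i}v_{\Om^i}\qquad\text{for }r_1<|x|\le4C_0R .
\end{equation}
\end{lemma}

\begin{proof}
The function $\eta$ is homogeneous of degree $(8p-6)/9>-1$. Let $\bar\eta:=\eta$ in $B_T$, and $\bar\eta(x):=T\eta(T)/|x|$ outside $B_T$. Then $\bar\eta\asymp\eta$ in $B_{4C_0R}$.

For $r_1<|x|\le T$ we have $v-\bar v=w\ge-C\bar\eta$ by \eqref{eq:lower}. Outside $B_T$, the function $v-\bar v+C\bar\eta$ is superharmonic and vanishes at infinity. So $v-\bar v\ge-C\bar\eta$ for all $|x|>r_1$.

For the upper bound, fix $M$ such that $w\le M\bar\eta$ on every $\pt B^i$. We have $|\Delta\eta|\le C\delta^{2/3}\phi$, and the radial derivative of $\bar\eta$ jumps downward at $T$. We now fix $\delta_0$ so small that, in the sense of distributions,
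\[
M\Delta\bar\eta\le4\pi\phi\chi_{B_T}\qquad\text{in }\{|x|>r_1/2\}.
\]
If $p\ge3$, then $\eta$ has degree at least $2$, and this inequality holds across the origin. In this case we put $\psi:=M\bar\eta$.

If $p<3$, we first bound $w$ on the core. Suppose that $\Om^0\ne\emptyset$. Taking $A=\Om^0$ in \eqref{eq:remove} gives $\inf_{\Om^0}u\le Cr_c^2$. By Lemma~\ref{lem:lower} and Harnack's inequality, $w\le Cr_c^2$ in $\overline{B_{r_1}}$. Whether or not the core is empty, we now put
\[
\psi(x):=M\bar\eta(\rho)+M'r_c^3/\rho,\qquad\rho:=\max\{|x|,r_1\}.
\]
Since $\eta(r_c)=r_c^2$, for a large constant $M'$ the radial derivative of $\psi$ jumps downward at $r_1$, and $w\le\psi$ on $\overline{\Om^0}$ and on every $\pt B^i$. Moreover $\psi\le C\bar\eta$ for $|x|>r_1$, because $r\bar\eta(r)$ is nondecreasing.

In both cases $\Delta\psi\le4\pi\phi\chi_{B_T}$ in $\R^3$. Let $S$ be the closure of $\Om^0\cup\bigcup_iB^i$. The continuous function $v-\bar v-\psi$ is subharmonic outside $S$ and vanishes at infinity. It is nonpositive on $\pt S$; if the balls accumulate at the origin, this holds there by continuity. Hence $v-\bar v\le\psi$ outside $S$. Together with Lemma~\ref{lem:separate}(c), this proves \eqref{eq:compare}.

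We have also shown that $|v-\bar v|\le CT\eta(T)/|x|$ for large $|x|$. Multiply by $|x|$ and let $|x|\to\infty$. Since $|\Om|=1$ and $\beta TQ(T)=(T/R)^{\beta+1}$, we get
\[
|1-(T/R)^{\beta+1}|\le CT\eta(T)\le C\delta(R)^{2/3}.
\]
Therefore $|T-R|\le CR\delta(R)^{2/3}\le Cs(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
(i) Let $A:=\Om^i/\ell_i$ and $V:=|A|\in[2,3]$, and let $B$ be a ball of volume $V$. An explicit computation gives
\[
\per(B)+\D(B)-e_*V=(36\pi)^{1/3}\big(V^{2/3}+\tfrac15V^{5/3}\big)-e_*V\ge c(V-\tfrac52)^2 .
\]
Dilating $A$ to volume $V_*$ and using (CG), we find $\D(B)-\D(A)\le(V/V_*)(\per(A)-\per(B))$. Hence
\[
\ell_i^{-5}X_i\ge(1-3/V_*)\big(\per(A)-\per(B)\big)+c(V-\tfrac52)^2,
\]
and (i) follows from Lemma~\ref{lem:separate}(a).

(iii) Let $2r_1<|x|\le2R$ and $s:=s(x)$. Let $U$ be either a ball $B_r(x)$ with $s\le r\le|x|/4$, or the centered ball $B_r$ with $r=|x|$. We prove that in both cases
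\begin{equation}\label{eq:discrepancy}
\bigg||\Om\cap U|-\int_{U\cap B_R}\phi\,\bigg|\le C\phi(x)sr^2 .
\end{equation}
Let $\Sigma$ be the $s/2$-neighborhood of $\pt U$, so that $|\Sigma|\le Cr^2s$. At most $Cr^2/s^2$ of the disjoint balls $B^i$ meet $\Sigma$, and for each of them $\int_{B^i}v_{\Om^i}\le C\eta(x)s^3$. By \eqref{eq:compare}, $\int_\Sigma|v-\bar v|\le C\eta(x)r^2s$.

Choose smooth functions $0\le\xi^-\le\chi_U\le\xi^+\le1$ that equal $\chi_U$ outside $\Sigma$ and satisfy $|\Delta\xi^\pm|\le C/s^2$. Then
\[
4\pi\bigg|\int\xi^\pm(\chi_\Om-\phi\chi_{B_T})\bigg|=\bigg|\int(v-\bar v)\Delta\xi^\pm\bigg|\le\frac{C\eta(x)r^2}s\le C\phi(x)sr^2 .
\]
Since $\int_\Sigma\phi\le C\phi(x)sr^2$, this gives \eqref{eq:discrepancy} with $T$ in place of $R$. If $U$ meets $B_T\triangle B_R$, then $|x|\asymp R$, and the intersection has volume at most $Csr^2$. So \eqref{eq:discrepancy} follows.

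(ii) The separation is Lemma~\ref{lem:separate}(b). On $\pt B^i$ we have $\zeta=w-(v-\bar v)\le C\eta$, as long as $|x|>r_1$. Then \eqref{eq:zeta} gives $|x_i|\le T+Cs(R)\le R+Cs(R)$.

Finally, let $|x|\le R$ and $r:=C_1s(x)$ with $C_1$ large. We have $r\le|x|/4$ provided that $|x|>Cr_c$ and $\gamma_0$ is large. The integral in \eqref{eq:discrepancy} is at least $c\phi(x)r^3$, which exceeds the error term. So $B_r(x)$ meets a droplet.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jellium}]
Write $\ell,\delta,s,\eta$ for the values at $y_n$, and put $q_n:=\frac52\ell^3$. Then $\sigma_n\asymp s$ and $q_n/\sigma_n\asymp\eta$. For each $K$ and large $n$, the ball $B_{K\sigma_n}(y_n)$ lies in $B_T\setminus\overline{B_{r_1}}$, where $w=v-\bar v$. On this ball, the functions $\ell$ and $\phi$ differ from their values at $y_n$ by a factor $1+o(1)$.

By Theorem~\ref{thm:structure}(ii), a subsequence of the rescaled configurations converges locally to a separated set $X$. Define
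\[
W_n(y):=\frac{\sigma_n}{q_n}\,w(y_n+\sigma_ny).
\]
Theorem~\ref{thm:structure}(i) gives $-\Delta W_n\to4\pi(\mathfrak n_X-1)$ as distributions. We use \eqref{eq:compare}, Lemma~\ref{lem:separate}(c) and interior elliptic estimates. Along a further subsequence, $W_n\to W$ locally uniformly outside $X$, and $W-1/\dist(\cdot,X)$ is bounded. After we subtract the potential of a droplet, the convergence is uniform near the corresponding point of $X$ as well.

Let $Y$ and $Z$ be as in the definition of a ground state. Let $\Om'$ be obtained from $\Om$ by deleting the droplets that converge to the points of $Y$, and set $w':=v_{\Om'}+Q-\lambda$. Let $F$ be obtained from $\Om'$ by adding, for each $z\in Z$, the ball with center $y_n+\sigma_nz$ and volume $\frac52\ell(y_n+\sigma_nz)^3$. For large $n$, these balls are at positive distance from each other and from $\Om'$. Let $A=\bigcup_jA_j$ be either the union of the deleted droplets or the union of the new balls. In both cases
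\[
\G(\Om'\cup A)-\G(\Om')-\lambda|A|=\sum_j\Big[\Pl(A_j)+\D(A_j)-\int_{A_j}Q\Big]+\int_Aw'+\sum_{j<k}\int_{A_j}v_{A_k}.
\]
Each bracket is at least $-C\delta\ell^5$ for a droplet, by \eqref{eq:frozen}. It is at most $C\delta\ell^5$ for a new ball, by (CG). After division by $q_n^2/\sigma_n\asymp\delta^{2/3}\ell^5$, the last two terms converge to $H_Y(Y)$ in the first case, and to $H_Y(Z)$ in the second. The error in \eqref{eq:relax} is $O(\lambda\ell^6)=O(\delta\ell^5)$, which is negligible at this scale. Hence \eqref{eq:relax} yields $H_Y(Y)\le H_Y(Z)$.
\end{proof}

\section{Number of components}\label{sec:number}

We first show that for $p<3$ the components cannot accumulate at the origin. The main case is a variant of the classical monotonicity formula for minimal surfaces.

\begin{proposition}\label{prop:finite}
If $p<3$ and $\gamma>0$, then $\Om$ has finitely many components.
\end{proposition}

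\begin{proof}
In this proof constants may depend on $\gamma$ and $\Om$. Put $f:=-2\gamma u$, $b:=\nabla f(0)$ and $\hat x:=x/|x|$. Recall that $f\in C^{1,\theta}$, where we take $\max\{0,p-2\}<\theta<1$. Let $A$ be a union of components. By \eqref{eq:EL},
\begin{equation}\label{eq:variation}
\int_{\pt A}\big(\a\dive_{\pt A}X+\nabla\a\cdot X\big)\dd\mathcal H^2=\int_A\dive(fX)
\end{equation}
for every $C^1$ vector field $X$ that vanishes near the origin. Removing $\Om\cap B_t$ in \eqref{eq:remove}, and using $p+2<5$, we find for small $t$
\begin{equation}\label{eq:area}
\Pa(\Om,B_t)\le Ct^{p+2}+C\int_{B_t}|f| .
\end{equation}
Let $\xi_t$ be a cutoff function that vanishes in $B_t$, equals $1$ outside $B_{2t}$, and satisfies $|\nabla\xi_t|\le C/t$.

Suppose that there are infinitely many components. Since $\Om$ is bounded, there are distinct components $A_j$ with $r_j:=\sup_{A_j}|x|\to0$. Choose $z_j\in\pt A_j$ with $|z_j|=r_j$. As $p<3$, Lemma~\ref{lem:density} applies at all points $x$ near the origin with any $r\asymp|x|$ such that $r\le|x|/2$. In that case $\sigma\asymp|x|^{p-1}$. We distinguish three cases.

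\smallskip
\noindent\emph{Case 1: $p>1$ and $f(0)\ne0$.} Both parts of Lemma~\ref{lem:density}(a) apply at $z_j$, with $\sigma\to0$. They give $u(0)=0$, a contradiction.

\smallskip
\noindent\emph{Case 2: $p>2$, $f(0)=0$ and $b\ne0$.} Let $\omega:=b/|b|$ and $\Gamma:=\{\hat x\cdot\omega>1/4\}$. If $x\in\Gamma$ is small, then $u\le-c|x|$ in $B_{|x|/8}(x)$. Since $|x|^{p-1}=o(|x|)$, Lemma~\ref{lem:density}(a) gives $x\in\Om$. Thus the part of $\Gamma$ near the origin lies in a single component, and $A_j\cap\Gamma=\emptyset$ for large $j$.

We apply \eqref{eq:variation} to $A_j$ with the field $\xi_tX$, where $X:=\hat x-\omega$. By \eqref{eq:area}, the terms that contain $\nabla\xi_t$ are $O(t^3)$. Next,
\[
\a\dive_{\pt A_j}X+\nabla\a\cdot X=|x|^{p-1}\big(1+(\hat x\cdot\nu)^2+p(1-\hat x\cdot\omega)\big)\ge0 .
\]
On $A_j$, for large $j$, we have $\dive(fX)=|b|(3\hat x\cdot\omega-1)+o(1)\le-|b|/8$. Letting $t\to0$ gives a contradiction.

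\smallskip
\noindent\emph{Case 3: all other possibilities.} Here either $p\le1$, or $1<p\le2$ and $f(0)=0$, or $2<p<3$ and $f(0)=|b|=0$. In each of these situations there is $\tau>0$ such that, near the origin,
\[
|f|\le C|x|^{p-1},\qquad|x\cdot\nabla f-(p-1)f|\le C|x|^{p-1+\tau}.
\]
In particular $\Pa(\Om,B_t)\le Ct^{p+2}$. For $X:=x/|x|^{p+2}$ we compute
\[
\a\dive_{\pt\Om}X+\nabla\a\cdot X=(p+2)\frac{(\hat x\cdot\nu)^2}{|x|^2},\qquad
\dive(fX)=\frac{x\cdot\nabla f-(p-1)f}{|x|^{p+2}} .
\]
The last function is integrable on $\Om$. If we use $\xi_tX$ in \eqref{eq:variation} with $A=\Om$, the terms that contain $\nabla\xi_t$ stay bounded as $t\to0$. Therefore
\begin{equation}\label{eq:monotone}
\int_{\pt\Om}\frac{(\hat x\cdot\nu)^2}{|x|^2}\dd\mathcal H^2<\infty .
\end{equation}

On the other hand, Lemma~\ref{lem:density}(b) gives $|A_j\cap B_{r_j/4}(z_j)|\ge cr_j^3$. Let $\Sigma_j:=\pt A_j\setminus B_{r_j/2}$. The field $(|x|-r_j/2)_+\hat x$ has divergence at least $1$ outside $B_{r_j/2}$. Applying the divergence theorem to it on $A_j$, we get $\int_{\Sigma_j}|\hat x\cdot\nu|\ge cr_j^2$. Also $\mathcal H^2(\Sigma_j)\le Cr_j^2$. By the Cauchy--Schwarz inequality, each of the disjoint sets $\Sigma_j$ contributes a fixed positive amount to \eqref{eq:monotone}. This is a contradiction.
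\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:number}]
In view of Proposition~\ref{prop:finite}, it remains to count the droplets for $\gamma\ge\gamma_0$. By Theorem~\ref{thm:structure}(ii) we may assume that $\Om\subset B_{2R}$. Let $m(r):=|\Om\cap B_r|$ and $\bar m(r):=\int_{B_r\cap B_R}\phi$. For centered balls, \eqref{eq:discrepancy} reads
\begin{equation}\label{eq:radial}
|m(r)-\bar m(r)|\le C\ell(r)^3\delta(r)^{-2/3}\qquad\text{for }2r_1<r\le2R .
\end{equation}

Let $2r_1<t\le R$. By Theorem~\ref{thm:structure}(i), the integral of $\frac25\ell^{-3}$ over $\Om^i$ is $1+O(\delta_i^{1/3})$. By separation, at most $C\delta(t)^{-2/3}$ droplets meet $\pt B_t$. Hence
\[
N(t)=\int_t^{2R}\frac{2+O(\delta(r)^{1/3})}{5\ell(r)^3}\dd m(r)+O\big(\delta(t)^{-2/3}\big).
\]
We integrate by parts and use \eqref{eq:radial} to replace $m$ by $\bar m$, both in the main term and in the bound for the error. Since $\bar m'(r)=\beta(\beta+1)e_*\ell(r)^2$ for $r<R$, we obtain
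\begin{equation}\label{eq:count}
N(t)=c_p\int_t^R\frac{\dd r}{r\,\delta(r)}+O\bigg(\int_t^{2R}\frac{\dd r}{r\,\delta(r)^{2/3}}\bigg).
\end{equation}
Recall that $\delta(r)=(2\gamma)^{-1/3}r^{p/3-1}$.

If $p<3$, we take $t=3r_1$. Only a bounded number of droplets have $|x_i|<t$. So the total number of droplets is $\frac{3c_p}{3-p}\delta(R)^{-1}+O(\delta(R)^{-2/3})$. Since $\delta(R)^{-1}=\sqrt{\beta e_*}\,R^{3/2}$, this proves (i).

If $p\ge3$, then $r_1=0$ and \eqref{eq:count} holds for all $t\in(0,R]$. Evaluating the integrals gives the two formulas in (ii). For large $\gamma_0$, both show that $N(t)\to\infty$ as $t\to0$.
\end{proof}

\end{document}
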